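\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}_c}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\rhob}{\boldsymbol{\rho}}
\newcommand{\etab}{\boldsymbol{\eta}}
\newcommand{\phib}{\boldsymbol{\varphi}}
\newcommand{\sigb}{\boldsymbol{\varsigma}}
\newcommand{\tphi}{\tilde\phi}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Micropterons of Every Supersonic Speed]{Micropteron Traveling Waves of Every Supersonic Speed in Diatomic FPUT Lattices with Nearly Equal Masses}
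\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faver and Hupkes constructed micropterons in the diatomic Fermi-Pasta-Ulam-Tsingou lattice with mass ratio close to $1$. Their result is unconditional for speeds near the speed of sound and rests on four hypotheses otherwise. We prove that these waves exist at every supersonic speed, with no hypotheses. We also show that, at all but finitely many speeds, the ripple is exactly of first order in the mass difference and no solitary wave lies near the monatomic one. This includes all speeds close enough to the speed of sound, where the first order coefficient is exponentially small and we determine its asymptotics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The diatomic FPUT lattice}
Consider particles indexed by $j\in\mathbb Z$, with mass $m_j=1$ for odd $j$ and $m_j=m$ for even $j$, whose positions obey
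\[
m_j\ddot u_j=F(u_{j+1}-u_j)-F(u_j-u_{j-1}),\qquad F(r)=r+r^2 .
\]
This is the diatomic Fermi-Pasta-Ulam-Tsingou (FPUT) lattice. A traveling wave of speed $c$ is a solution with $u_{j+1}-u_j=p_1(j-ct)$ for odd $j$ and $u_{j+1}-u_j=p_2(j-ct)$ for even $j$. The profile equations contain only $c^2$, so we take $c>0$.

At $m=1$ the speed of sound is $1$, and the lattice carries supersonic solitary waves \cite{FWa,FP}. We ask what becomes of them when $\mu:=1/m-1$ is small but not zero.

\subsection{Parameter regimes}
In diatomic lattices a solitary wave tends to acquire a periodic ripple at infinity. In the long wave limit \cite{FWr,FH23} and the small mass limit \cite{HW} the ripple can be taken small beyond all orders, and the wave is called a nanopteron. A wave whose ripple is only algebraically small is a micropteron \cite{Boyd}.

The equal mass limit was treated by Faver and Hupkes \cite{FH20}. They obtained waves with ripples of size $O(\mu)$ for $c$ slightly above $1$. For other speeds they assumed the existence of a monatomic wave, the invertibility of two linear operators, and a nonresonance condition on a phase shift. They did not bound the ripple from below at any speed. In \cite{FH21} they computed its $O(\mu)$ coefficient numerically and found it nonzero. They also pointed out that the coefficient appears to be small beyond all orders as $c\to1$, out of reach of their expansions. We know of no later proof that removes the hypotheses or shows that the coefficient is nonzero.

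\subsection{The traveling wave problem}
We use the coordinates of \cite{FH20}. Put $\rhob=(\rho_1,\rho_2)=\frac12(p_1+p_2,p_1-p_2)$, and let $(Af)(x)=f(x+1)+f(x-1)$ and $(\delta f)(x)=f(x+1)-f(x-1)$. The profile equations are
\begin{equation}\label{tw}
\G_c(\rhob,\mu):=c^2\rhob''+\D_\mu\big(\rhob+\Q(\rhob,\rhob)\big)=0,
\end{equation}
where $\Q(\rhob,\etab)=(\rho_1\eta_1+\rho_2\eta_2,\ \rho_1\eta_2+\rho_2\eta_1)$ and
\[
\D_\mu=\D_0+\mu\mathring\D,\qquad
\D_0=\begin{bmatrix}2-A&0\\0&2+A\end{bmatrix},\qquad
\mathring\D=\frac12\begin{bmatrix}2-A&\delta\\-\delta&2+A\end{bmatrix}.
\]
For $\mu=0$ and $\rhob=(\varsigma,0)$ this is the monatomic equation
\begin{equation}\label{mono}
c^2\varsigma''+(2-A)F(\varsigma)=0 .
\end{equation}
Call a continuous function \emph{unimodal} if it is even, nonincreasing on $[0,\infty)$, not identically zero, and tends to $0$ at infinity. For each $c>1$, equation \eqref{mono} has exactly one unimodal solution $\varsigma_c$ (Proposition \ref{monoprop}). For $c$ near $1$ it is the wave of Friesecke and Pego \cite{FP}. We write $\sigb_c=(\varsigma_c,0)$.

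\subsection{Linearizing at the monatomic wave}
Let $H^r_q$ be the space with norm $\|f\|_{r,q}=\|\cosh(q\cdot)f\|_{H^r}$. Its even and odd subspaces are $E^r_q$ and $O^r_q$, and $E^r_{q,0}$ consists of the elements of $E_q^r$ with integral zero. The linearization of \eqref{tw} at $(\sigb_c,0)$ is diagonal, with entries
\[
\Hc f=c^2f''+(2-A)\big((1+2\varsigma_c)f\big),\qquad
\Lo_cf=c^2f''+(2+A)\big((1+2\varsigma_c)f\big).
\]
Set $\lambda(k)=2+2\cos k$. For $c\ge1$, let $\omega_c\in(0,\pi/2)$ be the positive root of $c^2k^2=\lambda(k)$. In particular $\omega_1=1.478\ldots$. We will show that for $c>1$ and small $q>0$ there is exactly one pair $(K_c,\eta)\in\R\times O^2_q$ with
\begin{equation}\label{Kdef}
\Lo_c\big(K_c\sin(\omega_c\cdot)+\eta\big)=\tfrac12\delta F(\varsigma_c).
\end{equation}
We call $K_c$ the \emph{ripple coefficient}.

\subsection{Main results}
The first theorem extends Theorem 1.1 of \cite{FH20} to the whole supersonic range.

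\begin{theorem}\label{main1}
Let $c>1$ and let $q>0$ be sufficiently small. There is $\mu_\star>0$ such that for $|\mu|\le\mu_\star$ equation \eqref{tw} has a smooth solution
\[
\rhob=\sigb_c+\etab+\mathbf p,
\]
where $\etab\in\bigcap_r(E^r_q\times O^r_q)$ and $\mathbf p$ is a periodic solution of \eqref{tw}. For every $r\ge0$,
\[
\|\etab\|_{r,q}+\|\mathbf p\|_{W^{r,\infty}}\le C(c,q,r)|\mu|,
\qquad\text{and}\qquad
\|\mathbf p\|_{L^\infty}=|K_c\mu|+O(\mu^2).
\]
\end{theorem}

The second theorem shows that the order $\mu$ is sharp. Let $\kappa=\kappa_c>0$ solve $2\sinh(\kappa/2)=c\kappa$, so that $\kappa^2\sim12(c^2-1)$ as $c\to1$.

\begin{theorem}\label{main2}
\begin{enumerate}
\item[(i)] There is a constant $\mathfrak S\in(1,6)$ such that
\[
K_c=-\big(\mathfrak S+o(1)\big)\,\kappa^{-1}e^{-\pi\omega_1/\kappa}\qquad\text{as }c\to1^+ .
\]
\item[(ii)] The function $c\mapsto K_c$ is real analytic and has at most finitely many zeros in $(1,\infty)$.
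\item[(iii)] Suppose $K_c\ne0$ and let $q>0$ be sufficiently small. There is $\varepsilon>0$ such that \eqref{tw} has no solution $\rhob\in H^2_q\times H^2_q$, symmetric or not, with $\mu\neq0$ and $|\mu|+\|\rhob-\sigb_c\|_{2,q}<\varepsilon$.
\end{enumerate}
\end{theorem}

So the waves of \cite{FH20} are true micropterons when $c$ is close enough to $1$. Theorem \ref{main1} has no exceptional speeds. In Theorem \ref{main2}(ii) we expect that there are no zeros at all, in line with \cite{FH21}, but we have not proved this.

\subsection{Remarks on notation}
We use $\hat f(k)=\int f(x)e^{-ikx}\,dx$ and $\sinc x=(\sin x)/x$. Integrals without limits are over $\R$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. The letter $C$ denotes a constant that may change from line to line.

\subsection{Outline of the remainder of the paper}
Section \ref{secmono} treats the monatomic wave. Its qualitative part uses established methods: maximization as in \cite{FWa,HM}, and the total positivity argument that goes back to Gantmacher and Krein \cite{Karlin} and was applied to solitary waves by Albert \cite{Albert}; see also \cite{AL}. What matters for us there is a set of bounds that are uniform in the speed.

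Section \ref{secL} contains the main new step, an estimate of Birman-Schwinger type for $\Lo_c$ that holds at all speeds. It takes the place of the third and fourth hypotheses of \cite{FH20}. Section \ref{secfp} proves Theorem \ref{main1} with Beale's ansatz \cite{Beale}, following \cite{FWr,FH20}.

Section \ref{secK} proves Theorem \ref{main2}. There we pass to an inner equation near a complex singularity of the KdV soliton. This idea is due to Kruskal and Segur \cite{KS}. It was used rigorously for a model water wave equation in \cite{AM} and formally for diatomic lattices in \cite{Lustri}. Two technical proofs are placed in appendices.

\section{The Monatomic Wave for Arbitrary Wave Speeds}\label{secmono}

Put $\nu=c^{-2}$, $\tau=1-\nu$ and $\Lambda(x)=(1-|x|)_+$. Then $\hat\Lambda(k)=\sinc^2(k/2)$ and $(\Lambda*f)''=(A-2)f$. For $\varsigma=(c^2-1)\phi$ vanishing at infinity, \eqref{mono} is equivalent to each of
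\begin{equation}\label{phi}
\phi=\Lambda*(\nu\phi+\tau\phi^2),\qquad\qquad \phi=P*\phi^2,\quad P:=\tau\sum_{n\ge1}\nu^{n-1}\Lambda^{*n}.
\end{equation}
We allow $\nu\in[0,1)$. The value $\nu=0$ corresponds to $c=\infty$ and is needed for Theorem \ref{main2}(ii).

The kernel $P$ is a bounded unimodal probability density with exponential tails, and $1/\hat P=1+(1/\hat\Lambda-1)/\tau$. We rescale by
\[
\tphi(t)=\phi(t/\sqrt\tau),\qquad \tilde P(t)=\tau^{-1/2}P(t/\sqrt\tau),
\]
so that $\tphi=\tilde P*\tphi^2$. We have $1/\hat\Lambda=1+k^2/12+k^4/240+\cdots$, and $1/\hat\Lambda\ge1+k^2/12$ on $\R$. Hence
\begin{equation}\label{Pmom}
\int t^2\tilde P=\frac16,\qquad \int t^4\tilde P=\frac1{15}+\frac\nu{10},\qquad 0\le\hat{\tilde P}(k)\le\frac1{1+k^2/12}.
\end{equation}

\begin{proposition}\label{monoprop}
For each $\nu\in[0,1)$, equation \eqref{phi} has exactly one unimodal solution $\phi=\phi_\nu$. It is positive, and it lies in $\bigcap_rE^r_q$ for small $q>0$. Moreover:
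\begin{enumerate}
\item[(i)] $\displaystyle \phi\le1.9,\qquad \int\tphi^2\le2.6,\qquad \int t^2\tphi\le1.135,\qquad \int|t|^5\tphi^2\le0.97$.
\item[(ii)] For $c>1$ and small $q>0$, the operator $\Hc\colon E^2_q\to E^0_{q,0}$ is invertible.
\item[(iii)] Near any $\nu_0\in[0,1)$ and for small $q>0$, the map $\nu\mapsto\phi_\nu\in E^2_q$ is real analytic. At $\nu_0=0$ this means that it extends analytically to a two-sided neighborhood.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Existence}
Let $\mathcal S$ be the supremum of $\langle h,\tilde P*h\rangle$ over $\|h\|_{L^{3/2}}=1$. By the Riesz rearrangement inequality there is a maximizing sequence of symmetric decreasing functions. These are bounded by $|2t|^{-2/3}\in L^1+L^2$. Since $\tilde P\in L^1\cap L^\infty$, Helly's theorem and dominated convergence give a symmetric decreasing maximizer $h$. It satisfies $\tilde P*h=\mathcal Sh^{1/2}$. Thus $\tphi=h^{1/2}/\mathcal S$ is a unimodal solution, and $\int\tphi^3=\mathcal S^{-3}$.

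For the trial function $h=e^{-2t^2}$, Jensen's inequality gives
\[
\langle h,\tilde P*h\rangle=\tfrac{\sqrt\pi}2\int\tilde Pe^{-t^2}\ge\tfrac{\sqrt\pi}2e^{-1/6},
\]
while $\|h\|_{L^{3/2}}^2=(\pi/3)^{2/3}$. Therefore
\begin{equation}\label{I3}
I:=\int\tphi^3\le\tfrac89\sqrt{\pi e}<2.6 .
\end{equation}

Now let $\phi$ be any unimodal solution. If it vanished at a point, then by \eqref{phi} it would vanish within distance $1$ of that point. Hence $\phi>0$. Choose $q>0$ with $\int Pe^{q|x|}\le2$ and put $w_N=\min(e^{q|x|},N)$. Since $\phi\le\frac14$ outside a compact set,
\begin{equation}\label{decay}
\sup w_N\phi\le2\sup w_N\phi^2\le C+\tfrac12\sup w_N\phi ,
\end{equation}
with $C$ independent of $N$. So $\phi$ decays exponentially, and by \eqref{phi} so do all its derivatives.

On odd functions, convolution with $\Lambda$ acts on $(0,\infty)$ through the kernel $\Lambda(x-y)-\Lambda(x+y)$. This kernel is nonnegative, and it is positive near the diagonal. The same holds for $P$. Differentiating \eqref{phi} now shows that the zero set of $\phi'$ is open in $(0,\infty)$, so $\phi'<0$ there. Schur's test, with the positive solution $-\phi'$ of the differentiated equations, gives
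\begin{equation}\label{schur}
\langle R,\Lambda*R\rangle\le\int\frac{R^2}{\nu+2\tau\phi},\qquad
\langle R,P*R\rangle\le\int\frac{R^2}{2\phi}\qquad\text{for odd }R .
\end{equation}

\subsection{Uniqueness and nondegeneracy}
Let $\phi_1,\phi_2$ be unimodal solutions and $V=\nu+\tau(\phi_1+\phi_2)$. We claim that
\begin{equation}\label{nokernel}
f=\Lambda*(Vf),\quad f\in L^2\text{ even}\quad\Longrightarrow\quad f=0 .
\end{equation}
Let $Tf=V^{1/2}\Lambda*(V^{1/2}f)$. On each parity, $T$ has the same nonzero spectrum as $Z V Z$, where $Z$ is the square root of convolution with $\Lambda$. The latter operator is linear in $V$, and $V$ is the mean of the functions $\nu+2\tau\phi_j$. So \eqref{schur} gives $T\le1$ on odd functions. Also $T\ge0$, and its essential spectrum lies in $[0,\nu]$. Finally $\|T\|>1$, because $V>\nu+\tau\phi_1$ and the weight $\nu+\tau\phi_1$ has the eigenvalue $1$ by \eqref{phi}.

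Suppose \eqref{nokernel} fails. Then the two largest eigenvalues of $T$ satisfy $\beta_1>1$ and $\beta_2\ge1$. By the Perron-Frobenius theorem \cite[Theorem XIII.43]{RS}, $\beta_1$ is simple and has an even positive eigenfunction $e_1$.

The operator $T\otimes T$ on antisymmetric functions has norm $\beta_1\beta_2$, which is an eigenvalue. Its kernel on $\{x_1<x_2\}$ is a positive multiple of $\det[\Lambda(x_i-y_j)]$. This determinant is nonnegative because $\Lambda$ is log-concave. It is positive near the diagonal of a connected domain, so the operator is ergodic. By the same theorem, $\beta_1\beta_2$ is simple and has an eigenfunction of one sign. Hence $\beta_2$ is simple, and its eigenfunction $e_2$ makes $e_2/e_1$ monotone and nonconstant. So $e_2$ is odd, and $\beta_2=1$. This contradicts the existence of an even eigenfunction for the eigenvalue $1$, and \eqref{nokernel} follows.

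Taking $f=\phi_1-\phi_2$ gives uniqueness. Taking $\phi_1=\phi_2=\phi$ shows that
\begin{equation}\label{lin}
f\mapsto f-\Lambda*\big((\nu+2\tau\phi)f\big)
\end{equation}
is injective on $E^2_q$. For small $q$ it is a compact perturbation of the invertible map $f\mapsto f-\nu\Lambda*f$, so it is invertible. As in \cite{HW}, $\Hc$ is this map followed by the isomorphism $c^2\partial_x^2\colon E^2_q\to E^0_{q,0}$. This proves (ii).

\subsection{Uniform bounds}
By \eqref{Pmom}, the Fourier transform of $\tilde P$ is nonnegative and dominated by that of $\sqrt3e^{-\sqrt{12}|t|}$. The cube of the latter function has integral $1$, so $\int\tilde P^3\le1$. H\"older's inequality gives $\tphi(0)\le I^{2/3}<1.9$. Integrating the equation gives $\int\tphi=\int\tphi^2$, and by Cauchy-Schwarz this number is at most $I$.

Put $M_j=\int t^2\tphi^j$. Apply the rescaled second inequality of \eqref{schur} to $R=t\tphi^2$, and use $2ts=t^2+s^2-(t-s)^2$. This gives
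\[
M_3-\tfrac12\int t^2\tilde P\cdot(\tphi^2*\tphi^2)\le\tfrac12M_3 .
\]
The function $\tphi^2*\tphi^2$ is unimodal, and $\int\tilde P\cdot(\tphi^2*\tphi^2)=I$. Chebyshev's integral inequality therefore yields $M_3\le I/6$. Next, $M_1=M_2+\frac16\int\tphi^2\le M_2+I/6$ and $M_2^2\le M_1M_3$. It follows that
\[
M_2\le\frac{1+\sqrt5}2\cdot\frac I6,\qquad M_1\le\frac{3+\sqrt5}2\cdot\frac I6<1.135 .
\]
Finally, monotonicity gives $t^3\tphi(t)\le3\int_0^ts^2\tphi(s)\,ds$ for $t>0$. Multiplying by $t^2\tphi(t)$ and integrating, we obtain $\int|t|^5\tphi^2\le\frac34M_1^2<0.97$. This proves (i).

\subsection{Dependence on the speed}
Let $\nu$ range over a compact subset of $[0,1)$. By (i), the functions $\phi_\nu$ are uniformly bounded and tend to zero uniformly at infinity. So \eqref{decay} holds uniformly, and the family is precompact in $E^2_q$ for small $q$. Since $\phi_\nu(0)\le\phi_\nu(0)^2$, no limit point is zero. Uniqueness then shows that $\nu\mapsto\phi_\nu$ is continuous. Part (iii) follows from the invertibility of \eqref{lin} and the analytic implicit function theorem. \qed

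\section{Analysis of the Operator $\Lo_c$}\label{secL}

For $\nu\in[0,1)$ define
\[
\B f=f''+\nu(2+A)f,\qquad \Lo f=\B f+2\tau(2+A)(\phi f).
\]
Thus $\Lo_c=c^2\Lo$ when $\nu>0$. Let $\omega\in[0,\pi/2)$ solve $\omega^2=\nu\lambda(\omega)$, and put $\xi(x)=\sin(\omega x)/\omega$, with $\xi(x)=x$ when $\nu=0$. Then $\B\xi=0$.

\begin{proposition}\label{iso}
For $\nu\in[0,1)$ and small $q>0$, the map $(b,\eta)\mapsto\Lo(b\xi+\eta)$ is an isomorphism from $\R\times O^2_q$ onto $O^0_q$.
\end{proposition}

In particular \eqref{Kdef} defines $K_c$, and $K_c$ does not depend on $q$. The proposition rests on the following estimate, which we prove in Appendix \ref{appA}.

\begin{lemma}\label{coercive}
Let $\nu\in[0,1)$. If $R$ is real and odd, $\int R^2/\phi<\infty$ and $\int R\xi=0$, then
\[
\frac1{2\pi}\int\frac{\tau\lambda(k)}{k^2-\nu\lambda(k)}|\hat R(k)|^2\,dk\le0.99\int\frac{R^2}{2\phi}.
\]
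\end{lemma}

\begin{proof}[Proof of Proposition \ref{iso}]
The symbol of $-\B$ factors as
\[
k^2-\nu\lambda(k)=(k^2-\omega^2)\Big(1+\nu\sinc\frac{k+\omega}2\,\sinc\frac{k-\omega}2\Big),
\]
and the second factor is bounded away from zero in a strip around $\R$. By the Paley-Wiener theorem, $\B\colon O^2_q\to O^0_q$ is injective with range $\{g:\int g\xi=0\}$. Our map is a compact perturbation of $(b,\eta)\mapsto\B\eta$, so it is Fredholm of index zero.

Suppose that $\Lo f=0$ with $f=b\xi+\eta$, and set $R=2\phi f$. Then $\B\eta=-\tau(2+A)R$. The description of the range gives $\lambda(\omega)\int R\xi=0$, so $\int R\xi=0$. Consequently
\[
\int\frac{R^2}{2\phi}=\int Rf=\int R\eta=\frac1{2\pi}\int\frac{\tau\lambda}{k^2-\nu\lambda}|\hat R|^2 .
\]
Lemma \ref{coercive} forces $R=0$. Hence $f=0$, and so $b=0$ and $\eta=0$.
\end{proof}

To exclude solitary waves without symmetry we also need injectivity on even functions. A virial identity provides it.

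\begin{lemma}\label{virial}
For $c>1$ and small $q>0$, we have $\|f\|_{2,q}\le C\|\Lo_cf\|_{0,q}$ for all $f\in H^2_q$.
\end{lemma}

\begin{proof}
As above, $\Lo\colon H^2_q\to H^0_q$ is Fredholm, so we need only prove injectivity. Let $\Lo f=0$ with $f$ real, and put $V=\nu+2\tau\phi$. Then $0<\nu\le V\le4$ and $xV'\le0$. Since $k^2\hat f=\lambda\widehat{Vf}$, there is $g\in H^4_q$ with $g''=Vf$ and $f=-(2+A)g$. Thus $g''/V+(2+A)g=0$. Multiplying by $xg'$ and by $g''$, and integrating, we find
\[
\int\Big(\frac xV\Big)'(g')^2+\frac1{2\pi}\int(\lambda+2k\sin k)|\hat g|^2=0,\qquad
\int\frac{(g'')^2}V=\frac1{2\pi}\int k^2\lambda|\hat g|^2 .
\]
Since $(x/V)'\ge1/V\ge\frac14$, these identities imply
\[
\int\Big[\frac14+\frac{\lambda}{k^2}+2\sinc k+\frac{k^2-4\lambda}{50}\Big]k^2|\hat g|^2\le0 .
\]
The bracket is positive for $|k|\le\pi$, because there $\sinc k\ge0$ and $k^{-2}>4/50$. For $|k|\ge\pi$ we have $2\sinc k\ge-0.44$ and $\lambda\le\frac32(|k|-\pi)$. So $k^2-4\lambda\ge\pi^2$, and the bracket is at least $0.25-0.44+\pi^2/50>0$. Hence $g=0$ and $f=0$.
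\end{proof}

\section{The Micropteron Fixed Point Problem}\label{secfp}

\subsection{Periodic solutions}
We quote the following result from \cite[Section 3]{FH20}. It is proved there for every $c>1$, without the four hypotheses.

\begin{proposition}[Faver and Hupkes]\label{periodic}
Let $c>1$. For all small $|a|$ and $|\mu|$ there are a frequency $\omega^\mu[a]$ and a smooth $2\pi$-periodic function $\Phi^\mu[a]$, with even first and odd second component, such that $\phib^\mu[a]:=\Phi^\mu[a](\omega^\mu[a]\,\cdot)$ satisfies $\G_c(a\phib^\mu[a],\mu)=0$. For every $r$, the pair $(\omega^\mu[a],\Phi^\mu[a])\in\R\times W^{r,\infty}$ is Lipschitz in $a$, uniformly in $\mu$, and lies within $C(c,r)(|a|+|\mu|)$ of $(\omega_c,(0,\sin))$.
\end{proposition}

With $\phib_0=(0,\sin(\omega_c\cdot))$, it follows that
\begin{equation}\label{perest}
\begin{aligned}
|\phib^\mu[a](x)-\phib_0(x)|&\le C(|a|+|\mu|)(1+|x|),\\
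|\phib^\mu[a](x)-\phib^\mu[a'](x)|&\le C|a-a'|(1+|x|).
\end{aligned}
\end{equation}

\subsection{Beale's ansatz}
Let $X_q=E^2_q\times O^2_q\times\R$ and $Y_q=E^0_{q,0}\times O^0_q$. Take $q$ so small that $\varsigma_c\in\bigcap_rE^r_{2q}$ and that
\[
\mathcal T(\etab,a):=\big(\Hc\eta_1,\ \Lo_c(\eta_2+a\sin(\omega_c\cdot))\big)
\]
is an isomorphism both from $X_q$ to $Y_q$ and from $X_{q/2}$ to $Y_{q/2}$. Propositions \ref{monoprop} and \ref{iso} permit this. Insert $\rhob=\sigb_c+\etab+a\phib$, with $\phib=\phib^\mu[a]$, into \eqref{tw}. The result is
\begin{equation}\label{fp}
\mathcal T(\etab,a)=-\mu\mathring\D\big(F(\varsigma_c),0\big)-\mathcal N(\etab,a),
\end{equation}
where
\[
\mathcal N=\mu\mathring\D\big(\etab+2\Q(\sigb_c,\etab+a\phib)\big)+2a\D_0\Q(\sigb_c,\phib-\phib_0)+\D_\mu\Q(\etab,\etab+2a\phib).
\]
The right side of \eqref{fp} lies in $Y_q$. Indeed, all terms have the required parity, and $2-A$ and $\delta$ map localized functions to functions with integral zero.

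\subsection{Proof of Theorem \ref{main1}}
Fix $M>\|\mathcal T^{-1}\mathring\D(F(\varsigma_c),0)\|_{X_q}$ and consider the ball $\|(\etab,a)\|_{X_q}\le M|\mu|$. On this ball \eqref{perest} gives
\[
\|\mathcal N(\etab,a)\|_{Y_q}\le C\mu^2,\qquad
\|\mathcal N(\etab,a)-\mathcal N(\etab',a')\|_{Y_{q/2}}\le C|\mu|\,\|(\etab-\etab',a-a')\|_{X_{q/2}} .
\]
The factors $1+|x|$ are absorbed by the extra decay of $\varsigma_c$ and, in the second estimate, of $\etab$. The ball is weakly compact in $X_q$, hence complete in the metric of $X_{q/2}$. For small $|\mu|$ the contraction principle therefore solves \eqref{fp} in the ball.

The second component of $-\mathring\D(F(\varsigma_c),0)$ is $\frac12\delta F(\varsigma_c)$. So \eqref{Kdef} and \eqref{fp} give
\[
a=K_c\mu+O(\mu^2).
\]
Put $\mathbf p=a\phib^\mu[a]$. The claims about $\mathbf p$ follow from Proposition \ref{periodic}. The equation for $\etab$ reads
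\[
c^2\etab''=-\mu\mathring\D\big(F(\varsigma_c),0\big)-\D_\mu\big(\etab+2\Q(\sigb_c,\etab+\mathbf p)+\Q(\etab,\etab+2\mathbf p)\big),
\]
and induction on $r$ gives $\|\etab\|_{r,q}\le C(c,q,r)|\mu|$. \qed

\section{The Ripple Coefficient}\label{secK}

In Sections \ref{s51}--\ref{s54} we prove Theorem \ref{main2}(i). There $c$ is close to $1$, constants are independent of $c$, and we write $\varsigma=\varsigma_c$ and $\omega=\omega_c$. Set
\[
d_\pm(k)=\frac{c^2k^2}{2\pm2\cos k}-1 .
\]
Then \eqref{mono} reads $d_-\hat\varsigma=\widehat{\varsigma^2}$.

\subsection{The monatomic wave in a complex strip}\label{s51}
For $\ell>0$ put
\[
\mathbb S=\{z:|\im z|<\pi/\kappa-\ell\},\qquad W(z)=\kappa^2|\cosh(\kappa z/2)|^{-2}.
\]
Since $|\cosh(x+iy)|^2=\sinh^2x+\cos^2y$, on $\mathbb S$ we have
\begin{equation}\label{Wbd}
W(x+iy)\le\frac{\pi^2}{x^2+\ell^2}.
\end{equation}
The next lemma is proved in Appendix \ref{appB}.

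\begin{lemma}\label{strip}
There are constants $C$, $\ell_0$ and numbers $\alpha=\alpha_c$, with $\alpha_c\to12$ as $c\to1$, such that the following holds. If $\ell\ge\ell_0$ and $c$ is close enough to $1$, then $\varsigma$ extends holomorphically to $\mathbb S$, and
\[
|\varsigma-u_0|\le CW(W+\kappa^2),\qquad u_0(z):=\frac{3\kappa^2}{2\alpha}\sech^2\frac{\kappa z}2 .
\]
\end{lemma}

In particular $|\varsigma|\le CW$. So the $L^1$ norm of $\varsigma$ is $O(1/\ell)$ on every horizontal line in $\mathbb S$, and it is $O(\kappa)$ on $\R$.

\subsection{A formula for $K_c$}
Let $\mathsf G$ be the inverse Fourier transform of the principal value of $1/(\lambda(k)-c^2k^2)$. It is a fundamental solution of $c^2\partial_x^2+2+A$. Shifting contours gives
\[
\mathsf G(x)=\frac{\sin\omega|x|}{2c^2\omega+2\sin\omega}+O(e^{-q_0|x|})
\]
for some $q_0>0$, uniformly in $c$. Let $\mathsf G*$ act along horizontal lines. We fix $\ell$ so large that $f\mapsto2\mathsf G*(2+A)(\varsigma f)$ has norm at most $\frac12$ on the bounded holomorphic functions on $\mathbb S$. Its norm on $L^\infty(\R)$ is $O(\kappa)$. We can then solve
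\[
f=\mathsf G*J,\quad J:=\tfrac12\delta F(\varsigma)-2(2+A)(\varsigma f),\qquad\qquad
\gamma=\sin(\omega\cdot)-2\mathsf G*(2+A)(\varsigma\gamma).
\]
Both solutions are odd and real on $\R$, with $\Lo_cf=\frac12\delta F(\varsigma)$ and $\Lo_c\gamma=0$. The function $f$ is holomorphic and bounded on $\mathbb S$, uniformly in $c$, and $\gamma=\sin(\omega\cdot)+O(\kappa)$ on $\R$.

If $h$ is odd and exponentially localized, then
\[
(\mathsf G*h)(x)+\frac{\cos\omega x}{2c^2\omega+2\sin\omega}\int h(t)\sin\omega t\,dt
\]
decays exponentially as $x\to+\infty$. Choose the combination of $f$ and $\gamma$ in which the cosines cancel and compare it with \eqref{Kdef}. This gives
\[
K_c=\frac{\int J\sin\omega x}{2\lambda(\omega)\int\varsigma\gamma\sin\omega x},
\]
provided the denominator is not zero. By Lemma \ref{strip}, $\int\varsigma=(\frac12+o(1))\kappa$. Also $\int\varsigma\cos2\omega x=O(\|\varsigma'\|_{L^1})=O(\kappa^2)$. Thus $\int\varsigma\gamma\sin\omega x=(\frac14+o(1))\kappa$, and
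\begin{equation}\label{Kformula}
K_c=\big(2+o(1)\big)\frac{i\hat J(\omega)}{\kappa\lambda(\omega)} .
\end{equation}

\subsection{The inner equations}
Write $z=\zeta-i\pi/\kappa$ and take any sequence $c\to1^+$. By Montel's theorem, along a subsequence the functions $\varsigma$, $f$ and $J$ converge locally uniformly on $\{\im\zeta>\ell\}$ to holomorphic functions $\sigma$, $f_*$ and $J_*$. The function $f_*$ is bounded, and
\begin{equation}\label{inner}
\sigma=-\frac1{2\zeta^2}+O(|\zeta|^{-4}),\qquad
f_*''+(2+A)f_*=J_*=\tfrac12\delta F(\sigma)-2(2+A)(\sigma f_*).
\end{equation}
By \eqref{Wbd}, $\varsigma$, $\varsigma^2$ and $J$ also converge in $L^1$ on every line $\im\zeta=t>\ell$.

A bounded holomorphic function on this half-plane is the Laplace transform $\int\mathsf h(k)e^{ik\zeta}\,dk$ of a unique distribution $\mathsf h$ supported in $[0,\infty)$. Products correspond to convolutions. Let $s$, $\mathsf f$ and $\mathsf J$ be the distributions belonging to $\sigma$, $f_*$ and $J_*$. Since $\sigma$ and $J_*$ are integrable on horizontal lines, $s$ and $\mathsf J$ are continuous functions. For instance,
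\begin{equation}\label{inversion}
s(k)=\frac1{2\pi}\int_{\im\zeta=t}\sigma(\zeta)e^{-ik\zeta}\,d\zeta .
\end{equation}
Moving the contour from $\R$ to such a line shows that, locally uniformly in $k$,
\begin{equation}\label{limits}
e^{\pi k/\kappa}\big(\hat\varsigma,\ \widehat{\varsigma^2},\ \hat J\,\big)\longrightarrow2\pi\,(s,\ s*s,\ \mathsf J).
\end{equation}

From now on $d_\pm$ are evaluated at $c=1$. Equations \eqref{mono} and \eqref{limits} give the first relation below. The choice $t=1/k$ in \eqref{inversion} gives the second:
\begin{equation}\label{vol1}
d_-(k)s(k)=\int_0^ks(l)s(k-l)\,dl,\qquad s(k)=\frac k2+O(k^3)\quad\text{as }k\to0^+ .
\end{equation}
Define $y=-2i\mathsf J/\lambda$, which is continuous on $[0,\pi)$. By \eqref{inner}, $(\lambda-k^2)\mathsf f=\mathsf J$. So on $(-\infty,\omega_1)$ the distribution $\mathsf f$ is the continuous function $-iy/(2d_+)$, extended by zero for $k<0$. Since $\mathsf J=i\sin k\,(s+s*s)-2\lambda\,s*\mathsf f$, we obtain
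\begin{equation}\label{vol2}
y(k)=\tan(k/2)\,(1+d_-(k))s(k)+2\int_0^ks(k-l)\frac{y(l)}{d_+(l)}\,dl,\qquad0\le k<\omega_1 .
\end{equation}

\subsection{The Stokes constant}\label{s54}
\begin{lemma}\label{stokes}
Equations \eqref{vol1} and \eqref{vol2} determine the continuous functions $s$ and $y$ uniquely on $[0,\omega_1]$, and $0.08k^2\le y(k)\le0.38k^2$ there.
\end{lemma}

\begin{proof}
With $s=kg/2$, equation \eqref{vol1} becomes
\[
g(k)=\frac{k^2}{12d_-(k)}\int_0^16u(1-u)\,g(ku)\,g(k(1-u))\,du .
\]
The Taylor coefficients of $d_-$ in powers of $k^2$ are $2(2n-1)(2\pi)^{-2n}\sum_{j\ge1}j^{-2n}$ for $n\ge1$. The first is $\frac1{12}$, and each later one is at most $\frac1{20}$ of its predecessor. Hence $1-k^2/20\le k^2/(12d_-)\le1$ on $[0,\frac32]$. Also
\[
\int_0^16u(1-u)\big(u^2+(1-u)^2\big)\,du=\tfrac35,\qquad \tfrac35\cdot\tfrac18+\tfrac1{20}=\tfrac18 .
\]
So the right side of the equation for $g$ preserves the set of continuous functions with $1-k^2/8\le g\le1$ on $[0,\frac32]$. It is a contraction there, with constant $\frac35$, in the metric $\sup|g_1-g_2|/k^2$. By the same estimate, any solution with $g=1+O(k^2)$ equals the fixed point near $k=0$. By Gronwall's inequality it then does so on all of $[0,\frac32]$.

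Write \eqref{vol2} as $y=b-\mathcal Vy$. The forcing term is $b=k^3g/(4\sin k)$, so $0.25k^2\le b\le0.38k^2$. For $0\le l<k<\omega_1$ we have $\lambda(l)\ge\omega_1^2$, and so $-d_+(l)\ge1-l^2/k^2>0$. Thus $\mathcal V$ preserves positivity. Since $2s(k)\le k$,
\[
\mathcal V[k^2]\le\int_0^k\frac{(k-l)\,l^2}{1-l^2/k^2}\,dl=\big(\log2-\tfrac12\big)k^4\le0.44k^2 .
\]
The map $y\mapsto b-\mathcal Vy$ is therefore a contraction of the set $0\le y\le0.38k^2$. Its fixed point is at least $(0.25-0.44\cdot0.38)k^2>0.08k^2$. It is the only continuous solution of the linear Volterra equation on $[0,\omega_1)$. The statements extend to $k=\omega_1$ by continuity.
\end{proof}

Put $\mathfrak S=2\pi y(\omega_1)$. By the lemma, this number does not depend on the subsequence and lies in $(1,6)$. Equations \eqref{Kformula} and \eqref{limits} give $K_c=-(\mathfrak S+o(1))\kappa^{-1}e^{-\pi\omega_c/\kappa}$. Since $\omega_c=\omega_1+O(\kappa^2)$, Theorem \ref{main2}(i) follows.

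\subsection{Proof of Theorem \ref{main2}(ii)}
For $\nu\in[0,1)$, use Proposition \ref{iso} to define $\mathfrak b(\nu)$ by
\[
\Lo\big(\mathfrak b(\nu)\xi+\eta\big)=\tfrac12\delta(\nu\phi+\tau\phi^2),\qquad\eta\in O^2_q .
\]
Then $K_c=(c^2-1)\mathfrak b(c^{-2})/\omega_c$.

The function $\lambda(\omega)$ is entire in $\omega^2$, so the implicit function theorem shows that $\omega^2$ is analytic in $\nu$, including at $\nu=0$. The function $\xi$ depends analytically on $\omega^2$ in the norm $\sup e^{-q|x|}|\cdot|$. Now apply Proposition \ref{monoprop}(iii) with $2q$ in place of $q$. It shows that the isomorphism of Proposition \ref{iso} and the right side above are analytic in $\nu$ near each point of $[0,1)$. Hence so is $\mathfrak b$.

By part (i), $\mathfrak b$ has no zeros in some interval $(\nu_1,1)$. It is analytic on a neighborhood of $[0,\nu_1]$ and not identically zero. So it has at most finitely many zeros in $[0,1)$. \qed

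\subsection{Proof of Theorem \ref{main2}(iii)}
Let $\rhob$ be a solution with $|\mu|+\|\rhob-\sigb_c\|_{2,q}<\varepsilon\le1$. The second component of \eqref{tw} gives
\[
\Lo_c\rho_2=\tfrac\mu2\delta F(\varsigma_c)+e,\qquad\|e\|_{0,q}\le C\varepsilon\big(|\mu|+\|\rho_2\|_{2,q}\big).
\]
For small $\varepsilon$, Lemma \ref{virial} yields $\|\rho_2\|_{2,q}\le C|\mu|$, and therefore $\|e\|_{0,q}\le C\varepsilon|\mu|$. Take odd parts and apply the inverse of the isomorphism in Proposition \ref{iso}. Since $\rho_2$ has no sine component, we obtain $|K_c\mu|\le C\varepsilon|\mu|$. This is impossible if $K_c\mu\ne0$ and $\varepsilon$ is small. \qed

\appendix

\section{Proof of Lemma \ref{coercive}}\label{appA}

We use the variables $t=\sqrt\tau\,x$ and $p=k/\sqrt\tau$, and now regard $R$ as a function of $t$. Both sides of the inequality scale by the same factor. Put
\[
\Omega=\omega/\sqrt\tau,\qquad z=p^2-\Omega^2,\qquad N=\int\frac{R^2}{2\tphi}\,dt,\qquad
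\mathsf m(p)=\frac{\tau\lambda(k)}{k^2-\nu\lambda(k)} .
\]
The multiplier $\mathsf m$ is even, and it is negative for $|p|<\Omega$.

\subsection{A bound on the multiplier}
Let $k_1^2=16/3$, so that $\lambda(k_1)<\frac23$. For $k\ge k_1$ we have $\lambda/k^2\le\frac18$. Indeed, this quotient decreases on $(0,\pi]$, and its maximum over $[\pi,\infty)$ is $0.113\ldots$. Hence $\mathsf m\le\lambda/k^2\le\frac18$ for $k\ge k_1$.

On $[0,\pi]$ the function $\lambda$ is convex in $k^2$. So for $\omega<k\le k_1$,
\[
\lambda(k)\le4-\tfrac58k^2,\qquad
\frac{\lambda(\omega)-\lambda(k)}{k^2-\omega^2}\ge\frac{\lambda(\pi/2)-\lambda(k_1)}{k_1^2-\pi^2/4}>0.46 .
\]
The second inequality gives $k^2-\nu\lambda(k)\ge(1+0.46\nu)\tau z$. Therefore, for all $p>\Omega$,
\[
\mathsf m\le\frac18+w,\qquad w:=\frac{(a_1/z-a_2)_+}{1+0.46\nu},\qquad a_1=4-\tfrac58\omega^2,\quad a_2=\frac{6-5\nu}8 .
\]
We will use the quantity
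\[
\mathsf n:=\frac12\int_0^\infty\sqrt z\,(a_1-a_2z)_+\,dz=\frac2{15}\,a_1^{5/2}a_2^{-3/2}.
\]
From $4-\omega^2\le\lambda(\omega)\le4-\frac58\omega^2$ we also have
\begin{equation}\label{ombd}
\frac{4\nu}{1+\nu}\le\omega^2\le\frac{4\nu}{1+5\nu/8}.
\end{equation}

The constant $\frac18$ contributes at most $\frac18\int R^2\le0.475N$, since $\tphi\le1.9$. Next, let $u_p(t)$ be $\sin pt$ minus any multiple of $\sin(\Omega t)/\Omega$. The orthogonality condition gives
\[
|\hat R(p)|^2=\Big(\int Ru_p\Big)^2\le2N\int\tphi\,u_p^2 .
\]
So it is enough to choose $u_p$ such that
\begin{equation}\label{Theta}
\Theta:=\frac2\pi\int_\Omega^\infty w(p)\int\tphi\,u_p^2\,dt\,dp\le0.51 .
\end{equation}

\subsection{The case $\nu\ge\frac14$}
Take $u_p=\sin pt-\sin\Omega t$, so that $u_p^2\le(p-\Omega)^2t^2$. We have
\[
(p-\Omega)^2\,dp=\frac{z^2\,dz}{2p(p+\Omega)^2},\qquad 2p(p+\Omega)^2\ge8\Omega p^2\ge16\Omega^2\sqrt z .
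\]
Proposition \ref{monoprop}(i) then gives
\[
\Theta\le\frac{1.135\,\mathsf n}{4\pi(1+0.46\nu)\Omega^2},\qquad
\frac{\mathsf n}{\Omega^2}=\frac2{15}\,a_1^{5/2}\cdot\frac\tau{a_2}\cdot\frac1{a_2^{1/2}\omega^2}.
\]
Here $a_1\le3.5$ by \eqref{ombd}, and $\tau/a_2\le24/19$. The function $a_2^{1/2}\cdot4\nu/(1+\nu)$ is log-concave in $\nu$. Its values at $\nu=\frac14$ and $\nu=1$ exceed $0.616$, so $a_2^{1/2}\omega^2\ge0.616$. Thus $\mathsf n/\Omega^2\le6.27$, and
\[
\Theta\le\frac{1.135\cdot6.27}{4\pi\cdot1.115}<0.51 .
\]

\subsection{The case $\nu\le\frac14$}
Now \eqref{ombd} gives $\Omega\le1.08$ and $a_1\le4-2\nu$. The resulting upper bound for $\mathsf n$ increases with $\nu$, so $\mathsf n\le6.68$.

Choose $u_p$ with $u_p(1)=0$. It satisfies $u_p''+\Omega^2u_p=-z\sin pt$ and $u_p(0)=0$. The Dirichlet Green's function of $-\partial_t^2-\Omega^2$ on $[0,1]$ is positive. Comparison with the solution for the constant source $z$ gives, on $[0,1]$,
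\[
|u_p(t)|\le\frac{z\,t(1-t)}2\cdot\frac{\sinc(\Omega t/2)\sinc(\Omega(1-t)/2)}{\cos(\Omega/2)}\le0.57\,z\,t(1-t).
\]
In the last step we used that the second fraction is largest at $t=\frac12$ and $\Omega=1.08$, where it is below $1.14$. In particular $|u_p'(1)|\le0.57z$. For $t\ge1$, variation of constants now gives
\[
|u_p(t)|\le0.57z(t-1)+\tfrac12z(t-1)^2\le0.57\,z\,t(t-1).
\]
Put $\Psi(t)=t^2(|t|-1)^2$. Since $dp\le dz/(2\sqrt z)$, we conclude that
\begin{equation}\label{Theta2}
\Theta\le\frac2\pi\,(0.57)^2\,\frac{\mathsf n}{1+0.46\nu}\int\Psi\tphi .
\end{equation}

It remains to estimate $\int\Psi\tphi=\int(\tilde P*\Psi)\tphi^2$. Let $Z$ be a random variable with density $\tilde P$. By \eqref{Pmom},
\[
(\tilde P*\Psi)(x)=x^4+2x^2+\tfrac7{30}+\tfrac\nu{10}-2\,\mathbb E|x+Z|^3 .
\]
Since $\tilde P$ is unimodal, Khinchine's representation gives $Z=YU$, where $U$ is uniform on $[-1,1]$, $Y\ge0$ is independent of $U$, and $\mathbb EY^2=\frac12$. The function $v\mapsto|x+\sqrt v|^3+|x-\sqrt v|^3$ is convex. So Jensen's inequality yields $\mathbb E|x+Z|^3\ge\mathbb E|x+\beta U|^3$ with $\beta=1/\sqrt2$. Evaluating the last expectation, we find
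\[
(\tilde P*\Psi)(x)-\frac\nu{10}\le
\begin{cases}
\frac7{30}-\frac\beta4-(3\beta-2)x^2+(1-\beta)x^4,&0\le x\le\beta,\\[3pt]
\frac1{30}+\frac15x^5+\frac15(1-x)^5,&x\ge\beta .
\end{cases}
\]
On $[0,\beta]$ we have $(1-\beta)x^2-x^3/5<0.08<3\beta-2$. So in both cases the right side is at most $0.057+x^5/5$. Proposition \ref{monoprop}(i) now gives
\[
\int\Psi\tphi\le2.6\Big(0.057+\frac\nu{10}\Big)+\frac{0.97}5\le0.343+0.26\nu\le0.366\,(1+0.46\nu).
\]
By \eqref{Theta2}, $\Theta\le\frac2\pi(0.57)^2\cdot6.68\cdot0.366<0.51$. This proves \eqref{Theta} and the lemma. \qed

\section{Proof of Lemma \ref{strip}}\label{appB}

\subsection{Splitting the kernel}
Choose $q_0>0$ so that the double zero at $k=0$ is the only zero of $1-\hat\Lambda$ in $|\im k|\le q_0$. For $c$ near $1$, the only poles of $1/d_-=\hat\Lambda/(c^2-\hat\Lambda)$ in this strip are $\pm i\kappa$. Hence
\[
\frac1{d_-(k)}=\frac\alpha{k^2+\kappa^2}+\hat\Gamma(k),\qquad\alpha\to12\quad\text{as }c\to1 .
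\]
Here $\hat\Gamma$ is holomorphic in the strip. By the maximum principle it is bounded there by $C/(1+|k|^2)$, uniformly in $c$. So $|\Gamma(x)|\le Ce^{-q_0|x|}$.

On $\mathbb S$ we have $|\partial_x\log W|\le\kappa+\sqrt W\le\kappa+\pi/\ell$. For large $\ell$ and small $\kappa$, it follows that
\begin{equation}\label{Gam}
|h|\le W^2\quad\Longrightarrow\quad|\Gamma*h|\le CW^2 .
\end{equation}

\subsection{The KdV linearization}
Let $h$ be even and holomorphic on $\mathbb S$. We claim that the equation $(\kappa^2-\partial_z^2-2\alpha u_0)u=h$ has an even holomorphic solution $u=\mathcal Kh$, linear in $h$, such that
\begin{equation}\label{Kest}
|h|\le W^2(W+\kappa^2)\quad\Longrightarrow\quad|\mathcal Kh|\le CW(W+\kappa^2),
\end{equation}
with $C$ independent of $\kappa$ and $\ell$.

By scaling we may take $\kappa=1$ and work on a substrip of $|\im z|<\pi$. The homogeneous equation $\psi''=(1-3\sech^2(z/2))\psi$ has the odd solution $\psi_1=(\sech^2(z/2))'$. Let $\psi_2$ be the even solution with $\psi_1\psi_2'-\psi_1'\psi_2=1$, and set
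\[
u=\psi_1\int_0^z\psi_2h+\psi_2\int_z^{+\infty}\psi_1h .
\]
This solves the equation and has $u'(0)=0$, so it is even.

By symmetry it suffices to estimate $u$ for $z=x+iy$ with $x,y\ge0$. Put $\varrho=\min(1,|z-i\pi|)$, so that $W$ is comparable to $e^{-x}\varrho^{-2}$. The Frobenius exponents at $i\pi$ are $-3$ and $4$. Hence there is a constant $\beta$ such that $\psi_3=\psi_2-\beta\psi_1$ vanishes to fourth order at $i\pi$. Then
\[
|\psi_1|\le Ce^{-x}\varrho^{-3},\qquad|\psi_3|\le Ce^{x}\varrho^4,\qquad|h|\le Ce^{-2x}\varrho^{-6},
\]
and
\[
u=\psi_1\int_0^z\psi_3h+\psi_3\int_z^{+\infty}\psi_1h+\beta\psi_1\int_0^{+\infty}\psi_1h .
\]
Take the first integral along $0\to x\to z$ and the second along a horizontal ray. They are $O(\varrho^{-1})$ and $O(e^{-3x}\varrho^{-8})$, respectively. Thus $|u|\le Ce^{-x}\varrho^{-4}$, which is \eqref{Kest}.

\subsection{The fixed point}
We have $(\kappa^2-\partial_z^2)u_0=\alpha u_0^2$. So $u_0+v$ solves \eqref{mono} if
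\[
v=\Gamma*(u_0+v)^2+\alpha\,\mathcal K\big[2u_0\,\Gamma*(u_0+v)^2+v^2\big].
\]
We work with even holomorphic functions on $\mathbb S$ that are real on $\R$, using the norm $\|v\|=\sup|v|/(W(W+\kappa^2))$. Let $\varepsilon=\pi^2\ell^{-2}+\kappa^2$, which bounds $W+\kappa^2$.

Suppose $M\varepsilon\le1$. By \eqref{Gam} and \eqref{Kest}, on the ball $\|v\|\le M$ the right side has norm at most $C_0(1+M^2\varepsilon)$ and Lipschitz constant at most $C_0(1+M)\varepsilon$. Take $M=2C_0$. For large $\ell$ and small $\kappa$ we obtain a fixed point in this ball.

On $|\im z|\le2/\kappa$ the fixed point satisfies $|v|\le C\kappa^4e^{-\kappa|x|}$. Cauchy's estimates and $v'(0)=0$ give, for $x>0$,
\[
|v'(x)|\le C\kappa^5\min(1,\kappa x)e^{-\kappa x}\le C\kappa^2|u_0'(x)| .
\]
So $u_0+v$ is unimodal for small $\kappa$, and Proposition \ref{monoprop} identifies it with $\varsigma_c$. \qed

\begin{thebibliography}{FWa94}
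\footnotesize

\bibitem[Alb92]{Albert} J. P. Albert, Positivity properties and stability of solitary-wave solutions of model equations for long waves, \emph{Comm. Partial Differential Equations} 17 (1992).

\bibitem[AL26]{AL} J. Albert and S. Levandosky, Total positivity and spectral properties of linearized operators, arXiv:2603.23876.

\bibitem[AM91]{AM} C. J. Amick and J. B. McLeod, A singular perturbation problem in water waves, \emph{Stability Appl. Anal. Contin. Media} 1 (1991).

\bibitem[Bea91]{Beale} J. T. Beale, Exact solitary water waves with capillary ripples at infinity, \emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem[Boy98]{Boyd} J. P. Boyd, \emph{Weakly Nonlocal Solitary Waves and Beyond-All-Orders Asymptotics}, Kluwer, 1998.

\bibitem[FH20]{FH20} T. E. Faver and H. J. Hupkes, Micropteron traveling waves in diatomic Fermi-Pasta-Ulam-Tsingou lattices under the equal mass limit, \emph{Physica D} 410 (2020); arXiv:1909.00770.

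\bibitem[FH21]{FH21} T. E. Faver and H. J. Hupkes, Micropterons, nanopterons and solitary wave solutions to the diatomic Fermi-Pasta-Ulam-Tsingou problem, \emph{Partial Differ. Equ. Appl. Math.} 4 (2021); arXiv:2010.02107.

\bibitem[FH22]{FH23} T. E. Faver and H. J. Hupkes, Mass and spring dimer Fermi-Pasta-Ulam-Tsingou nanopterons with exponentially small, nonvanishing ripples, arXiv:2207.05121.

\bibitem[FWr18]{FWr} T. E. Faver and J. D. Wright, Exact diatomic Fermi-Pasta-Ulam-Tsingou solitary waves with optical band ripples at infinity, \emph{SIAM J. Math. Anal.} 50 (2018).

\bibitem[FP99]{FP} G. Friesecke and R. L. Pego, Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit, \emph{Nonlinearity} 12 (1999).

\bibitem[FWa94]{FWa} G. Friesecke and J. A. D. Wattis, Existence theorem for solitary waves on lattices, \emph{Comm. Math. Phys.} 161 (1994).

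\bibitem[HM19]{HM} M. Herrmann and K. Matthies, Nonlinear and nonlocal eigenvalue problems, arXiv:1911.06018.

\bibitem[HW17]{HW} A. Hoffman and J. D. Wright, Nanopteron solutions of diatomic Fermi-Pasta-Ulam-Tsingou lattices with small mass-ratio, \emph{Physica D} 358 (2017).

\bibitem[Kar68]{Karlin} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem[KS91]{KS} M. D. Kruskal and H. Segur, Asymptotics beyond all orders in a model of crystal growth, \emph{Stud. Appl. Math.} 85 (1991).

\bibitem[Lus19]{Lustri} C. J. Lustri, Nanoptera and Stokes curves in the 2-periodic Fermi-Pasta-Ulam-Tsingou equation, arXiv:1905.07092.

\bibitem[RS78]{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\end{thebibliography}

\end{document}
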